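# Exact stability of nonlinear currents in a ring with balanced gain and dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linear stability problem for a defocusing ring with one amplifying and one absorbing δ potential at opposite points. We treat all stationary states that carry equal currents along the two halves of the ring. Apart from the constant-amplitude currents, these states form two-parameter families with an even number $m$ of density periods; the previously hypothesized states with odd $m$ do not exist. The characteristic function of the linearization is an explicit quadratic polynomial times the square of a determinant of a conservative problem. This yields a sharp threshold for the constant-amplitude currents and necessary and sufficient stability conditions for all zero-current states and all states with $m=2$ or $4$. Oscillatory instabilities occur for every even $m\ge6$.

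## I. Introduction

Localized gain and loss can sustain stationary flows in a nonlinear medium. A basic example is the ring with a point laser and a point absorber introduced by Zezyulin and Konotop [1]. They found exact constant-amplitude currents, current-carrying periodic solutions with density extrema at the two potentials, and zero-current solutions. Stability was examined numerically. The constant-amplitude currents showed stripes of instability, the current-carrying solutions with $m=2$ and $4$ periods were stable wherever tested, and the stability of the zero-current solutions depended on the gain. The existence of solutions with odd $m$ was left open.

Later work concerned the infinite line. Perfect absorption of nonlinear waves was observed in a condensate [2]. For a single δ absorber, asymmetric flows were found and the stability of the constant-amplitude flow was proved [3], while the stability of nonuniform flows was again studied numerically [3,4]. The ring potential is also a singular member of the Wadati class, which supports constant-intensity waves [5] and families of asymmetric modes [6].

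Without gain and loss, the stability problem for elliptic solutions is solved by squared eigenfunctions of the Lax pair [7,8], and we borrow this tool. In the linear theory, imaginary Robin conditions are known to give the Dirichlet spectrum plus one eigenvalue [9]. Our central formula, Eq. (19), is a nonlinear counterpart of that fact. To our knowledge, none of the stability observations of Ref. [1] at finite amplitude has been derived analytically before.

Section II formulates the problem, Sec. III classifies the states with equal currents, and Sec. IV computes their spectrum. Sections V and VI determine the stability of constant-amplitude and periodic states. No numerical computation is used.

## II. The model

We consider

$$i\Psi_t=-\Psi_{\theta\theta}+|\Psi|^2\Psi+2iq\,[\delta(\theta)-\delta(\theta+\pi)]\Psi,\qquad q>0,\tag{1}$$

on the ring $\theta\in[-\pi,\pi)$. For a stationary state $\Psi=e^{-i\mu t}\psi(\theta)$, put $\psi_\pm(x)=\psi(\pm x)$ with $x\in[0,\pi]$. On each arc $-\psi''+|\psi|^2\psi=\mu\psi$, and

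$$\psi_+=\psi_-,\qquad \psi_+'+\psi_-'=2iq\psi_\pm\qquad\text{at } x=0,\pi .\tag{2}$$

Let $n=|\psi|^2$. The current $j=\mathrm{Im}\,\psi^*\psi'$ and the quantity $I=|\psi'|^2+\mu n-n^2/2$ are constant on each arc, and

$$n'^2=16\,Q(n/2),\qquad Q(y)=y^3-\mu y^2+\tfrac12Iy-\tfrac14j^2 .\tag{3}$$

Substituting $\Psi=e^{-i\mu t}(\psi+ue^{-i\omega t}+v^*e^{i\omega^*t})$ and linearizing, we obtain for $Z=(u,v)^T$

$$\mathcal HZ=\omega\Sigma Z,\qquad \mathcal H=\begin{pmatrix}-\partial_x^2+2n-\mu&\psi^2\\ \psi^{*2}&-\partial_x^2+2n-\mu\end{pmatrix},\tag{4}$$

where $\Sigma=\mathrm{diag}(1,-1)$. With $\tilde u=u'-iqu$ and $\tilde v=v'+iqv$, the conditions at $x=0,\pi$ are

$$u_+=u_-,\quad v_+=v_-,\quad \tilde u_++\tilde u_-=0,\quad\tilde v_++\tilde v_-=0.\tag{5}$$

The eigenvalues, counted with multiplicity, are the zeros of $\mathcal E(\omega)=\det(\mathbf T-1)$, where $\mathbf T$ is the $4\times4$ transfer matrix around the ring. As in Ref. [1], a state is called *stable* if all eigenvalues $\omega$ are real.

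## III. States with equal currents

Assume $j_+=j_-=j$. This holds for all solutions of Ref. [1], including the hypothetical ones with odd $m$. For $j>0$, conditions (2) give

$$j=qn(0)=qn(\pi),\qquad \psi_\pm'(0)=(\pm r+iq)\psi(0),\tag{6}$$

with real $r$. For $j=0$ they give $\psi(0)=\psi(\pi)=0$ and $\psi_+'=-\psi_-'$ at both ends. In either case $I_+=I_-$ and $dn/d\theta$ is continuous. Hence $n(\theta)$ solves $n''=3n^2-4\mu n+2I$ on the whole ring.

Write $Q=\prod_i(y-a_i^2)$ with $a_i\geq0$, so that $\mu=\sum a_i^2$ and $j=2a_1a_2a_3$. A constant density gives $\psi=\rho e^{iq|\theta|}$, with $a_1=a_2=\rho/\sqrt2$ and $a_3=q$. Otherwise

$$n=2a_1^2+2k^2\beta^2\,\mathrm{sn}^2\big(\beta(\theta-\theta_0),k\big),\qquad \beta=\frac{mK}{\pi},\tag{7}$$

with $a_2^2=a_1^2+k^2\beta^2$ and $a_3^2=a_1^2+\beta^2$. Here $0<k<1$, and $m$ is the number of periods $T=2\pi/m$. Throughout, $K$ and $E$ are the complete elliptic integrals of modulus $k$, and $k'^2=1-k^2$.

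Suppose that $m$ is odd. Then $n(0)=n(\pi)$ places both potentials a quarter period away from an extremum, so $j>0$. Apart from whole periods, one arc contains a half period centered at a minimum and the other a half period centered at a maximum. The phases accumulated along the two arcs therefore differ by

$$\Phi=2j\int_0^{T/4}\Big[\frac1{n(\theta_0+s)}-\frac1{n(\theta_0+T/2-s)}\Big]ds>0 .$$

Using $n\le2a_2^2$, and then changing the variable to $y=n/2$, we find

$$\Phi\le2j\int_0^{T/2}\Big[\frac1{n(\theta_0+s)}-\frac1{2a_2^2}\Big]ds=\frac{a_1a_3}{a_2}\int_{a_1^2}^{a_2^2}\sqrt{\frac{a_2^2-y}{a_3^2-y}}\,\frac{dy}{y\sqrt{y-a_1^2}}<\pi .$$

The last step holds because the first square root is at most $a_2/a_3$. Continuity of $\psi$ requires $\Phi\in2\pi\mathbb Z$. Thus *there are no states with equal currents and odd $m$.*

For even $m$, each arc contains $m/2$ whole periods and the phases match automatically. It only remains to choose $\theta_0$ so that $n(0)=j/q$. For $a_1>0$ this is possible exactly when

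$$a_1a_3/a_2\le q\le a_2a_3/a_1 .\tag{8}$$

For $a_1=0$ we obtain $\psi=\sqrt2k\beta\,\mathrm{sn}(\beta\theta,k)$ for any $q$.

So *for each $q$ and each even $m$, the states form a family with two parameters, $k$ and $a_1$.* The periodic solutions of Ref. [1] are the edges of this family. Equality on the left or right of (8) gives the solutions with maxima or minima at the potentials, and $a_1=0$ gives the zero-current solutions. The interior states have $r\ne0$ and lack the $\mathcal{PT}$ symmetry $\theta\to\pi-\theta$ imposed in Ref. [1].

## IV. The linearization spectrum

### A. Solutions on one arc

We first assume $j>0$ and take $\omega$ generic. Put $D=\xi^2+n-\mu$ and

$$\mathbf A=\begin{pmatrix}i\xi/2&\psi/\sqrt2\\ \psi^*/\sqrt2&-i\xi/2\end{pmatrix},\qquad \mathbf B=\begin{pmatrix}D&-\sqrt2(\psi'+i\xi\psi)\\ \sqrt2(\psi'^*-i\xi\psi^*)&-D\end{pmatrix}.\tag{9}$$

The stationary equation gives $\mathbf B'=[\mathbf A,\mathbf B]$ and $\mathbf B^2=P(\xi)$, where

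$$P(\xi)=(\xi^2-\mu)^2-4j\xi-2I .\tag{10}$$

For each root $\xi_l$ of $P(\xi)=\omega^2$ there is thus a vector $F=(f,h)^T$, unique up to a factor, with $F'=\mathbf AF$ and $\mathbf BF=\omega F$. Substitution shows that $Z=(f^2,h^2)^T$ solves (4), as in Ref. [7].

Since $\psi(x+\pi)=e^{i\alpha}\psi(x)$ for some real $\alpha$, we have $Z(x+\pi)=M_le^{i\alpha\Sigma}Z(x)$ with a multiplier $M_l$. The functions $\psi_\pm$ are translates of each other up to a phase, so $\alpha$ and $M_l$ are the same on both arcs.

The four roots sum to zero. Let $\tau=\xi_1+\xi_2$. Factoring $P-\omega^2$ into two quadratics gives $\xi_1\xi_2=\tau^2/2-\mu-2j/\tau$, and shows that the three numbers $y_i=(\xi_1+\xi_{i+1})^2/4$ are the roots of

$$4Q(y)+\omega^2y=0 .\tag{11}$$

Now let $\chi=f_1h_2-f_2h_1$, $\epsilon=\xi_1-\xi_2$, and $W=\psi h_1h_2+\psi^*f_1f_2$. The equation $F'=\mathbf AF$ gives

$$\chi'=\tfrac{i\epsilon}2(f_1h_2+f_2h_1),\qquad \chi''=-\tfrac{\epsilon^2}4\chi+\tfrac{i\epsilon}{\sqrt2}W .$$

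In particular $\chi\not\equiv0$, since otherwise $f_1h_2\equiv0$. The equation $\mathbf BF=\omega F$ gives $(D_1+D_2)\chi=\sqrt2\,i\epsilon W$. Eliminating $W$, we find that $\chi$ solves the Hill equation

$$-\chi''+n\chi=(\mu-y)\chi\tag{12}$$

with $y=y_1$.

Let $2\cos\vartheta(y)$ be the trace of the monodromy matrix of (12) over $[0,\pi]$, and let $S=\sin^2\vartheta$, an entire function of $y$. The squared multiplier of $\chi$ is $M_1M_2$, and $M_1M_2M_3M_4=1$ by Liouville's formula. Hence

$$M_1M_2=e^{\pm2i\vartheta(y_1)},\qquad M_1M_2+M_3M_4=2-4S(y_1),\tag{13}$$

and likewise for the other two pairings.

### B. Matching the arcs

In this subsection $D$ is evaluated at $x=0$. Take $\psi(0)>0$ and put

$$n_0=n(0),\quad d=n_0+q^2-\mu,\quad \kappa=\xi+q,\quad N=\kappa^2+r^2 .$$

Then $D-d=(\xi-q)\kappa$ and $D^2-P=2n_0N$. On the arc $\sigma=\pm$ we normalize the solutions by $u(0)=(\sigma r+i\kappa)(D+\omega)$ and $v(0)=(\sigma r-i\kappa)(D-\omega)$. Then $u'-i\xi u=v'+i\xi v=D^2-\omega^2$ at $x=0$, so that

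$$\begin{aligned}u+v&=2(\sigma rD+i\omega\kappa),&\tilde u+\tilde v&=2[dD-\omega^2+i\sigma r\omega(\xi-q)],\\ u-v&=2(\sigma r\omega+i\kappa D),&\tilde u-\tilde v&=2[\omega(d-D)+i\sigma r(\xi-q)D].\end{aligned}\tag{14}$$

We write $\doteq$ for equality up to a nonzero numerical factor, and put $V=\prod_{l<l'}(\xi_l-\xi_{l'})$. Expanding (14) in the basis $1,D,\kappa,\kappa D$ gives the determinant of the Cauchy data of the four solutions:

$$U_\sigma\doteq\omega^2\big[(\omega+2i\sigma qr)^2-(d-r^2)^2\big]V,\qquad U_+U_-\doteq\omega^4V^2\prod_lN(\xi_l).\tag{15}$$

The second relation follows from $\prod_lN(\xi_l)=\prod_\sigma[P(-q+i\sigma r)-\omega^2]$ and $P(-q+i\sigma r)=(d-r^2-2i\sigma qr)^2$.

Let $c_\pm\in\mathbb C^4$ be the expansion coefficients of $Z$ on the two arcs. Put $e=c_++c_-$, $o=i(c_+-c_-)$, and $\langle G,e\rangle=\sum_lG(\xi_l)e_l$. At $x=0$, conditions (5) require the vanishing of

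$$\begin{aligned}L_1&=r\langle D,e\rangle+\omega\langle\kappa,o\rangle,&L_3&=\langle dD-\omega^2,e\rangle+r\omega\langle\xi-q,o\rangle,\\ L_2&=r\omega\langle1,e\rangle+\langle\kappa D,o\rangle,&L_4&=\omega\langle d-D,e\rangle+r\langle(\xi-q)D,o\rangle .\end{aligned}$$

At $x=\pi$ the same forms appear with $e_l$ and $o_l$ multiplied by $M_l$. The system is block triangular, because

$$\begin{aligned}rL_3-dL_1+\omega L_2&=\omega\langle N(\xi-q),o\rangle,\\ rL_4+\omega L_1-dL_2&=\langle N[(\xi-q)D-2n_0\kappa],o\rangle .\end{aligned}$$

Denote by $\{G_1,G_2\}$ the determinant with rows $G_1,G_2,MG_1,MG_2$ evaluated at the four roots. Dividing the $8\times8$ determinant of the system by $U_+U_-$, we obtain

$$\mathcal E\doteq V^{-2}\,\{1,\xi^2\}\,\{\xi-q,\ (\xi-q)\xi^2-4j\}.\tag{16}$$

This identity is algebraic in $r$ and the $M_l$, so it also holds at $r=0$.

We expand both factors in $2\times2$ minors, using (13) and the identity $(\xi_1-\xi_2)(\xi_3-\xi_4)=4(y_2-y_3)$ with its analogues. In $\{1,\xi^2\}$ the coefficient of $M_1M_2+M_3M_4$ is $-16y_1(y_2-y_3)$. Therefore $\{1,\xi^2\}=V\Delta$, where

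$$\Delta(\omega)=\sum_{i=1}^3\frac{y_i\,S(y_i)}{\prod_{l\ne i}(y_i-y_l)} .\tag{17}$$

This is the second divided difference of $yS(y)$ at the roots of (11). It is an entire function of $\omega^2$.

In the second factor of (16), the minor for $\xi_1,\xi_2$ equals $(\xi_2-\xi_1)X(\tau)$, where

$$X(\tau)=\tau(\xi_1-q)(\xi_2-q)+4j=\tau(2y_1-\mu+q^2)+2j-4qy_1 .$$

By (11), $X(\tau)X(-\tau)=4y_1(\omega^2-\Omega^2)$, with

$$\begin{aligned}\Omega^2&=P(-q)=d^2-2n_0r^2\\&=\big[(q+a_3)^2-(a_1+a_2)^2\big]\big[(q-a_3)^2-(a_2-a_1)^2\big].\end{aligned}\tag{18}$$

The second factor is thus $(\Omega^2-\omega^2)V\Delta$, and we arrive at

$$\boxed{\ \mathcal E(\omega)=16\,(\Omega^2-\omega^2)\,\Delta(\omega)^2\ }\tag{19}$$

By continuity, (19) holds for all $\omega$, and also for the zero-current states, which are the limits $a_1\to0$ at fixed $q$ and $k$. The constant 16 is fixed by the limit $\psi\to0$. There, with $p_\pm^2=\mu\pm\omega$, one has $\mathcal E=\prod_\pm4(1-q^2/p_\pm^2)\sin^2\pi p_\pm$ and $\Delta=-\prod_\pm\sin(\pi p_\pm)/p_\pm$.

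The function $\Delta$ depends only on $a_1,a_2,a_3$, and it has a conservative meaning. Consider Eq. (4) on one arc with $Z(0)=Z(\pi)=0$, for a state with $r=0$. By (14), its characteristic determinant is

$$\doteq\omega^2\{\kappa,\kappa D\}/U_+\doteq\Delta,$$

since $\prod_l\kappa(\xi_l)=d^2-\omega^2$. Thus *the spectrum consists of the pair $\pm\Omega$ and two copies of the spectrum of a Dirichlet problem, in which $\mathcal H$ is self-adjoint.* For periodic states we take the Dirichlet problem with density maxima at the ends. It depends continuously on $a_1\ge0$ and $0\le k<1$.

## V. Constant-amplitude currents

For $\psi=\rho e^{iq|\theta|}$ we have $\Omega=0$ and $\vartheta=\pi\sqrt{q^2-y}$. Put $\beta^2=q^2-\rho^2/2$, which may be negative. In the Dirichlet problem, substitute $u=e^{iqx}(w_1+iw_2)$ and $v=e^{-iqx}(w_1-iw_2)$. Then

$$\tfrac12\langle Z,\mathcal HZ\rangle=\int_0^\pi\big(|w_1'|^2-4\beta^2|w_1|^2+|w_2'+2qw_1|^2\big)dx .$$

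Let $\bar w$ be the mean of $w_1$. Since $\int w_2'\,dx=0$, the last term contributes at least $4\pi q^2|\bar w|^2$. Wirtinger's inequality then gives

$$\tfrac12\langle Z,\mathcal HZ\rangle\ge4(1-\beta^2)\int_0^\pi|w_1-\bar w|^2dx+2\pi\rho^2|\bar w|^2 .$$

So $\mathcal H\ge0$ for $\beta^2\le1$. A nonreal eigenvalue would have $\langle Z,\mathcal HZ\rangle=0$, hence $\mathcal HZ=0$, which is impossible. Therefore *the current is stable whenever*

$$\rho^2\ge2q^2-2 .\tag{20}$$

In particular, all amplitudes are stable for $q\le1$. This doubles the range $q<1/2$ singled out in Ref. [1].

For $\beta>0$, Eq. (17) gives

$$\Delta(0)=\frac{\sin\pi\beta}{2\beta^4}\big(\pi\beta\rho^2\cos\pi\beta-2q^2\sin\pi\beta\big).$$

As $\omega^2\to-\infty$, one root of (11) tends to $+\infty$ and dominates (17), so $\Delta\to-\infty$. If $\Delta(0)>0$, there is therefore a purely imaginary eigenvalue. Hence *the current is unstable in the stripes*

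$$0<\tan\pi\beta<\pi\beta\,(1-\beta^2/q^2).\tag{21}$$

There is one stripe $l<\beta<\beta_l$, with $\beta_l<l+1/2$, for each positive integer $l<q$. The first stripe borders the region (20), so that threshold is sharp. The example $\rho=1$, $q=1.4$, for which Ref. [1] found nonoscillatory growth, lies in the first stripe.

## VI. Nonlinear periodic solutions

### A. General formulas

For the density (7), Eq. (12) is the one-gap Lamé equation [10]. Its bands are $y\le a_1^2$ and $a_2^2\le y\le a_3^2$. In the finite band, $\vartheta$ decreases from $m\pi/2$ to $0$ as $y$ grows. The standard formula for the quasimomentum reads

$$\frac{d\vartheta}{dy}=-\frac\pi2\,\frac{y-\bar y}{\sqrt{-Q(y)}},\qquad \bar y=a_1^2+\beta^2\Big(1-\frac EK\Big),\tag{22}$$

where $\bar y\in(a_1^2,a_2^2)$ is the mean of $n/2$. With $y=a_3^2-k'^2\beta^2s^2$ and $0\le s\le1$, this becomes

$$\vartheta=m\int_0^s\frac{(E-k'^2Kt^2)\,dt}{\sqrt{(1-t^2)(1-k'^2t^2)}} .\tag{23}$$

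Thus $\vartheta=m\pi s/2$ at $k=0$, and $\vartheta\to m\arcsin s$ as $k\to1$. We need four facts.

**(a) The middle of the band.** Let $\Lambda(k)$ be the value of $2\vartheta/(m\pi)$ at $s=1/\sqrt2$. Then $\Lambda\le1/\sqrt2$, and $\Lambda\to1/2$ as $k\to1$.

To prove the bound, note that the logarithmic derivative of the integrand in (23) has the sign of a function linear in $t^2$. This function equals $(1+k'^2)E-2k'^2K$ at $t=0$ and $k^2(E-k'^2K)$ at $t=1$. The quantities $(1+k'^2)E-2k'^2K$ and $E-k'^2K$ vanish at $k=0$ and have $k$-derivatives $3k(K-E)$ and $kK$, so both are positive. Hence $\vartheta$ is convex in $s$, and $\vartheta\le m\pi s/2$.

**(b) Real roots.** Equation (11) reads $\omega^2=R(y)$, where

$$R(y)=4(1-a_1^2/y)(y-a_2^2)(a_3^2-y).$$

The function $R$ increases on the left half of the finite band. Let $\hat\omega^2$ be its maximum in that band. For $0<\omega<\hat\omega$ the roots satisfy $0\le y_1\le a_1^2$ and $a_2^2<y_2<y_3<a_3^2$. Write $\vartheta_i=\vartheta(y_i)$. From (11) and (22),

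$$\frac{d\vartheta_i}{d\omega}=\frac{(-1)^{i+1}\pi}{2(y_3-y_2)}\,\frac{\sqrt{y_i}\,(y_i-\bar y)}{y_i-y_1},\qquad i=2,3 .$$

The last fraction increases with $y_i$, because $y_1<\bar y$. Since $\vartheta_2+\vartheta_3=m\pi/2$ at $\omega=0$, we obtain

$$\frac{d\vartheta_3}{d\omega}>-\frac{d\vartheta_2}{d\omega}>0,\qquad \vartheta_2+\vartheta_3>\frac{m\pi}2 .\tag{24}$$

Put $A_1=y_1(y_3-y_2)\geq0$, $A_3=y_3(y_2-y_1)>0$, and $A_2=y_2(y_3-y_1)=A_1+A_3$. With $S_i=S(y_i)\in[0,1]$ and $C_i=1-S_i$,

$$\Delta\prod_{i>l}(y_i-y_l)=A_1S_1-A_2S_2+A_3S_3=A_2C_2-A_1C_1-A_3C_3 .\tag{25}$$

**(c) The zero of $\Delta$ at $\omega=0$ is exactly double.** The function $G=-y^2S/Q$ is entire. By (11), $4\Delta/\omega^2$ is the second divided difference of $G$ at $y_1,y_2,y_3$. Evaluating $G(a_i^2)$ from (22), we get

$$\lim_{\omega\to0}\frac{4\Delta}{\omega^2}=\pi^2\sum_i\frac{a_i^4(a_i^2-\bar y)^2}{Q'(a_i^2)^3}.$$

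The sign of this sum depends only on the ratios of the $a_i$. We may therefore rescale them and assume $m=2$.

Then $[0,\pi]$ is a single period, and all zeros of $S/Q$ are real and lie below $a_1^2$. This entire function has order $1/2$ and is negative at $a_1^2$. Its Hadamard product shows that $G$ has nonnegative Taylor coefficients at $a_1^2$. So $G$ is strictly convex for $y\ge a_1^2$, and the limit is positive.

**(d) Krein signature.** The *type* of a real Dirichlet eigenvalue is the sign of $\langle Z,\Sigma Z\rangle$ on its root subspace, when this form is definite. The form is always nondegenerate on that subspace. Under continuous changes of parameters, eigenvalues of one type stay real and keep their type until they meet eigenvalues of the other type [11].

The operator $\Sigma\mathcal H$ is a bounded perturbation of $-\Sigma\partial_x^2$. Its eigenvalues with large positive real part are therefore real, simple and of positive type, uniformly on compact parameter sets. Since the spectrum is symmetric under $\omega\to-\omega$, only finitely many eigenvalues need to be followed.

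At $a_1=k=0$ the eigenvalues are $\pm(l^2-m^2/4)$, $l\ge1$, and have type $\pm$. So zero is double, and exactly $m/2-1$ positive eigenvalues have negative type.

### B. Zero-current solutions

For $a_1=0$, the function $\psi$ in the Dirichlet problem is real and even about both ends. Odd reflection turns each eigenfunction into a bounded solution of (4) on the line. By Ref. [7], the linearization about an elliptic solution of the defocusing equation has bounded solutions on the line only for real $\omega$. Hence $\Delta$ has only real zeros, and stability is decided by

$$\Omega^2=\big[q^2-(1-k)^2\beta^2\big]\big[q^2-(1+k)^2\beta^2\big].$$

*For every even $m$, the zero-current solution is unstable if and only if*

$$(1-k)\frac{mK}{\pi}<q<(1+k)\frac{mK}{\pi},\tag{26}$$

*and its growth rate is then $|\Omega|$.*

The interval (26) always contains $q=m/2$, which explains the instability for all $k$ seen there in Ref. [1]. For $m=4$ and $k=0.8$ it is approximately $0.51<q<4.57$. This agrees with the unstable evolution at $q=3$ and the stable evolution at $q=5$ reported in that work.

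### C. Non-zero current solutions

We now show that $\Delta$ has only real zeros, for every $a_1\geq 0$, provided that

$$\Lambda(k)<\frac12+\frac1m .\tag{27}$$

By (a), this condition holds *for all $k$ if $m=2$ or $4$*, and for $k$ close to 1 for every $m$. The idea is to find a frequency that separates the two types of eigenvalues and that no eigenvalue can cross.

Define $\omega_*<\hat\omega$ by $\vartheta_2=(m+2)\pi/4$. This is possible because (27) places the corresponding point in the left half of the band. For $m=2$ we have $\omega_*=0$, which is covered by (c).

For $m\ge4$, Eq. (24) gives $\vartheta_2-\pi<\vartheta_3<\vartheta_2$ at $\omega_*$. Since $\vartheta_2$ is a multiple of $\pi/2$, either $S_2=0<S_3$ or $C_2=0<C_3$. In both cases (25) shows that $\Delta(\omega_*)\ne0$ for every $a_1$.

Consider first $a_1=0$. Then

$$\Delta=-\frac{\sin(\vartheta_2-\vartheta_3)\sin(\vartheta_2+\vartheta_3)}{y_3-y_2}.$$

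On $(0,\omega_*)$ we have $m\pi/2<\vartheta_2+\vartheta_3<(m/2+1)\pi$, while $\vartheta_2-\vartheta_3$ decreases from $m\pi/2$ to a value in $(0,\pi)$. This interval therefore contains exactly $m/2-1$ eigenvalues. They are simple and are given by $\vartheta_2-\vartheta_3=l\pi$, with $1\le l<m/2$.

To find their type, note that the roots of $P=\omega^2$ are $\pm\sqrt{y_3}\pm\sqrt{y_2}$. Take the solution $Z$ with $\xi=\sqrt{y_3}-\sqrt{y_2}$. For real $\xi$ we have $D^2\ge\omega^2$ everywhere, and $D=\xi^2-\mu<0$ at the nodes of $\psi$. So $D<0$ everywhere, and $\mathbf BF=\omega F$ gives

$$|u/v|=\frac{D+\omega}{D-\omega}<1 .$$

Let $\zeta$ be the multiplier of $Z$ over one period $T$. Opposite roots have reciprocal multipliers, so (13), applied to one period, gives

$$\zeta^2+\zeta^{-2}=2\cos[4(\vartheta_2\mp\vartheta_3)/m].$$

By analyticity, one choice of sign is valid for all $0\le k<1$ and $0<\omega<\hat\omega$. At $k=0$ we have $v=e^{-i\xi x}$ with $\pi\xi=\vartheta_2-\vartheta_3$, which selects the minus sign.

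At the eigenvalues in question, therefore, $\zeta^m=1$ and $\zeta^2\ne1$. The functions $Z(x)$ and $Z(-x)$ are $2\pi$-periodic with different multipliers, and hence are $\Sigma$-orthogonal over $[-\pi,\pi]$. The Dirichlet eigenfunction $Z(x)-Z(-x)$ thus has negative type.

Now increase $k$ from zero at $a_1=0$. The spectrum stays real by Sec. VI B, and no eigenvalue crosses zero by (c). The number of negative squares of $\Sigma$ on the spectral subspace of positive eigenvalues therefore remains $m/2-1$. We have found all of them. Thus at $a_1=0$ the spectrum is real, the eigenvalues in $(0,\omega_*)$ have negative type, and those above $\omega_*$ have positive type.

Finally, increase $a_1$ at fixed $k$. No eigenvalue can reach $\omega_*$, and the multiplicity of zero stays two. By (d), the set of $a_1$ for which the property just stated holds is open. It is also closed, since a nondegenerate limit of definite forms is definite. The property therefore holds for all $a_1\geq 0$.

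It remains to examine $\Omega^2$. The first factor in (18) is positive, because $q\ge a_1$ by (8) and $a_3>a_2$. We conclude that *under condition (27), and in particular for all states with $m=2$ or $4$, a state is stable if and only if*

$$|q-a_3|\ge a_2-a_1 .\tag{28}$$

For $r=0$ we have $\Omega^2=d^2\geq0$. Hence *all current-carrying solutions of Ref. [1] with $m=2$ or $4$ are stable throughout their domains of existence.* The window $|q-a_3|<a_2-a_1$ lies strictly inside the interval (8), so the new asymmetric states include both stable and unstable ones.

### D. Oscillatory instabilities for $m\ge6$

The unconditional stability of the symmetric solutions does not extend beyond $m=4$. Let $m\ge6$, and let $s_2>s_3$ be the points at which (23) equals $(m-1)\pi/2$ and $3\pi/2$, respectively.

At $a_1=0$ we have $R\propto s^2(1-s^2)$, so the difference of the values of $R$ at these points has the sign of $1-s_2^2-s_3^2$. This quantity equals $(2m-10)/m^2>0$ at $k=0$. As $k\to1$ it tends to $\sin^2(\pi/2m)-\sin^2(3\pi/2m)<0$.

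The sign change persists for small $a_1>0$. For each such $a_1$ there is then a value of $k$, in a fixed compact subinterval of $(0,1)$, at which the two values of $R$ coincide. Denote their common value by $\omega_0^2$. At this frequency $C_2=C_3=0$.

Take any sequence $a_1\to0$, and pass to a subsequence along which $k$ and $\omega_0$ converge. The function $A_2C_2-A_3C_3$ has a double zero at $\omega_0$, with second derivative

$$2A_2(d\vartheta_2/d\omega)^2-2A_3(d\vartheta_3/d\omega)^2 .$$

In the limit $A_2=A_3$, so this derivative is negative by (24). For small $a_1$, the function is therefore nonpositive on a fixed real neighborhood of the limiting frequency. Moreover, $A_1C_1>0$ there, since $y_1>0$ and $C_1\to1$. By (25), $\Delta<0$ on this neighborhood.

The limiting function $\Delta$, however, has a double zero in the same neighborhood. By Hurwitz's theorem, $\Delta$ has two nearby zeros for small $a_1$, and they cannot be real.

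Thus *for every even $m\ge6$ and every sufficiently small $a_1>0$, there is an open interval of $k$ on which the states are oscillatory unstable.* Since $\Delta$ does not depend on $q$, this holds on the whole interval (8). The instability therefore affects both types of current-carrying solutions of Ref. [1]. It also occurs at any prescribed $q$, because (8) exhausts $(0,\infty)$ as $a_1\to0$.

## VII. Conclusion

We have classified the states with equal currents and obtained their linearization spectrum in the closed form (19). The formula separates two sources of instability. One is the explicit pair $\pm\Omega$, which decides the stability of all zero-current states and all states with $m=2$ or $4$. The other is a conservative Dirichlet problem, which produces the stripes of the constant-amplitude currents and the oscillatory instabilities for $m\ge6$.

Some questions remain open. Our results concern spectral stability, not nonlinear stability, and states with unequal currents in the two arcs were not considered. For constant-amplitude currents outside (20) and (21), and for current-carrying periodic states outside (27), Eq. (19) is still exact, but we have not located all stability boundaries explicitly.
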